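\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}

\begin{document}

\title{A Short Proof of the Canonical Model for Bi-Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47A45. Secondary: 47A13, 47A20}
\keywords{Bi-isometry, characteristic function, functional model, Gram matrix}

\begin{abstract}
Bercovici, Douglas and Foias showed that a pure family of $n+1$ commuting
isometries is built from a completely nonunitary family of $n$ isometries and
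a contraction in its commutant. For pairs, this gives a functional model
determined by a contractive analytic function. We derive these results, for
families of any cardinality, from a single inner product identity.
\end{abstract}
\maketitle

\section{Introduction}

The von Neumann--Wold theorem splits an isometry into a shift and a unitary
operator. A second isometry commuting with the first need not respect this
splitting, and a structure theory for pairs has to account for the resulting
coupling. Berger, Coburn and Lebow \cite{BCL} avoided the coupling by
decomposing the product of the two isometries. Bercovici, Douglas and Foias
\cite{BDF} described it: once a direct summand on which the first isometry is
unitary has been removed, the pair is determined by the compression of the
second isometry to the shift part of the first. Their main theorem
\cite[Theorem 3.1]{BDF} treats an arbitrary family in place of the first
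isometry, and the canonical model for pairs is its simplest case.

The proof in \cite{BDF} extends all but the last of the given isometries to
unitary operators, and then extends the last one to the larger space. This
extension is shown to be the minimal isometric dilation of an extended
contraction, and the uniqueness theorem for such dilations provides a unitary
operator. The check that this operator intertwines the whole family is left to
the reader. For pairs, Ghosh and Sau \cite[Section 2.2]{GS} give another
derivation, valid under a more general covariance relation. They start from a
triangular block matrix (see also \cite[Section 3]{CR}), perform a second Wold
decomposition, factor the off-diagonal entry through a defect function, and
extend the resulting isometry to a larger domain.

The argument below needs none of these extensions, dilations or factorizations
of the given family. We compute the inner products of certain vectors in the
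original space, and find that they are the same as in the model. The isometry
so obtained intertwines the adjoints by inspection, and this forces it to
intertwine the operators themselves. Unitary extensions appear only because
the model is defined in terms of them.

The model and the theorems are those of \cite{BDF}. Comparison of Gram matrices
is the classical way to prove uniqueness of the minimal isometric dilation
\cite[Theorem I.4.1]{SzNF}. We also use the familiar fact that a subspace is
invariant for an isometry if the compression to it is isometric. Our
contribution is the choice of vectors, and the identity (\ref{eq:gram}), which
allow these two devices to handle the whole family at once.

Section 2 fixes the notation. The main theorem is proved in Section 3, and
Section 4 translates it into the functional model for bi-isometries.

\section{Preliminaries}

Fix an ordinal number $n\ge1$. An \emph{$n$-isometry} is a family
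$\bV=(V_k)_{0\le k<n}$ of commuting isometries on a complex Hilbert space, and
$(\bV)'$ denotes its commutant. The family is \emph{completely nonunitary}, or
cnu, if no nonzero subspace reduces all of its members to unitary operators.
An $(n+1)$-isometry $\bW=(W_k)_{0\le k\le n}$ is \emph{$\{0\le k<n\}$-pure} if
there is no nonzero reducing subspace for $\bW$ on which all the $W_k$ with
$k<n$ are unitary. We abbreviate this to \emph{pure}.

The letters $s,t$ always denote finitely supported families of nonnegative
integers indexed by $\{0\le k<n\}$. We write $V^s=\prod_{k<n}V_k^{s_k}$ and
$V^{*s}=(V^s)^*$, and similarly for other families. In particular, $W^s$ does
not involve the last isometry $W_n$. The following decomposition is due to
Suciu \cite{Su}.

\begin{lem}\label{lem:suciu}
Let $\bV$ be an $n$-isometry on $\fK$, and set $\fU=\bigcap_sV^s\fK$.
\begin{enumerate}
\item $\fU$ is invariant for every operator in $(\bV)'$.
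\item $\fU$ reduces each $V_k$ to a unitary operator.
\item $\fU$ contains every subspace $\fR$ such that $V_k\fR=\fR$ for all $k<n$.
\end{enumerate}
Consequently $\bV|\fU^\perp$ is cnu, and $\bV$ is cnu if and only if
$\fU=\{0\}$.
\end{lem}

\begin{proof}
For $X\in(\bV)'$ we have $XV^s\fK\subset V^s\fK$, which gives (1). If
$u\in\fU$, then $u\in V_kV^s\fK$ for all $s$. Hence $V_k^*u\in\fU$ and
$V_kV_k^*u=u$, which together with (1) gives (2). In (3), we have
$\fR=V^s\fR\subset V^s\fK$ for all $s$.
\end{proof}

The definition of the model uses one classical result
\cite[Proposition I.6.2]{SzNF}: an $n$-isometry $\bV$ on $\fH$ extends to a
family $\widetilde{\bV}$ of commuting unitary operators on a space
$\widetilde{\fH}\supset\fH$ in which $\bigcup_s\widetilde V^{*s}\fH$ is dense.
This is the \emph{minimal unitary extension} of $\bV$. Since
$\widetilde V^{*s}h=\widetilde V^{*(s+t)}V^th$, the spaces in this union
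increase with $s$, and for a contraction $A\in(\bV)'$ the formula
\[
\widetilde A\,\widetilde V^{*s}h=\widetilde V^{*s}Ah,\quad h\in\fH,
\]
consistently defines a contraction $\widetilde A$ on $\widetilde{\fH}$. It
extends $A$, and it commutes with each $\widetilde V_k^*$ and hence with each
$\widetilde V_k$. The operator $D=(I-\widetilde A^*\widetilde A)^{1/2}$
therefore commutes with these unitary operators as well. Thus
$\fD=(D\widetilde{\fH})^-$ reduces $\widetilde{\bV}$, and
\begin{equation}\label{eq:dense}
\{\widetilde V^{*s}Dh: h\in\fH,\ s\text{ arbitrary}\}\text{ is dense in }\fD.
\end{equation}

\section{Construction of $(n+1)$-isometries from $n$-isometries}

Let $\bV$ be an $n$-isometry on $\fH$, and let $A\in(\bV)'$ be a contraction.
The model $\bW_A=(M_k)_{0\le k\le n}$ of \cite{BDF} acts on
$\fK_A=\fH\oplus\fD\oplus\fD\oplus\cdots$ by
\begin{align*}
M_k(h\oplus d_0\oplus d_1\oplus\cdots)
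 &=V_kh\oplus\widetilde V_kd_0\oplus\widetilde V_kd_1\oplus\cdots,\quad k<n,\\
M_n(h\oplus d_0\oplus d_1\oplus\cdots)
 &=Ah\oplus Dh\oplus d_0\oplus d_1\oplus\cdots.
\end{align*}
It is an $(n+1)$-isometry because $\|Ah\|^2+\|Dh\|^2=\|h\|^2$, $AV_k=V_kA$, and
$DV_kh=\widetilde V_kDh$ for $h\in\fH$.

Let us say that an $(n+1)$-isometry $\bW$ on a space $\fK\supset\fH$
\emph{lies over} $(\bV,A)$ if
\[
W_n^*|\fH=A^*,\qquad W_k=V_k\oplus U_k\ \text{ on }\fH\oplus\fH^\perp,\quad k<n,
\]
where the operators $U_k$ are unitary. The model $\bW_A$ lies over $(\bV,A)$.
The next result, which is the heart of the proof, shows that it is a direct
summand of every other family with this property.

\begin{prop}\label{prop:key}
Let $\bV$ and $A$ be as above.
\begin{enumerate}
\item The only reducing subspace for $\bW_A$ which contains $\fH$ is $\fK_A$.
\item If $\bW$ lies over $(\bV,A)$, there is an isometry $\Omega:\fK_A\to\fK$
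which fixes $\fH$ pointwise and satisfies $W_k\Omega=\Omega M_k$ and
$W_k^*\Omega=\Omega M_k^*$ for all $k\le n$.
\end{enumerate}
\end{prop}

\begin{proof}
For $h\in\fH$ and integers $j\ge0$, consider the vectors
\[
x(s,j,h)=W^{*s}W_n^jh\in\fK,\qquad y(s,j,h)=M^{*s}M_n^jh\in\fK_A.
\]
We have $y(0,0,h)=h$, while the difference
\[
y(s,j+1,h)-y(s,j,Ah)=M^{*s}M_n^j(0\oplus Dh\oplus0\oplus\cdots)
\]
has the entry $\widetilde V^{*s}Dh$ in the $j$th copy of $\fD$ and zeros
elsewhere. By (\ref{eq:dense}), the vectors $y(s,j,h)$ span a dense subspace of
$\fK_A$. This proves (1).

For (2), write $Q=I-P_{\fH}$. The relation $W_n^*|\fH=A^*$ gives
$P_{\fH}W_n^jh=A^jh$, so that
\[
x(s,j,h)=V^{*s}A^jh\oplus U^{*s}QW_n^jh.
\]
The unitary operator $U^{s+t}$ sends the second components of $x(s,j,h)$ and
$x(t,l,g)$ to $QW_n^jV^th$ and $QW_n^lV^sg$, respectively. Since $W_n$ is an
isometry, we obtain for $j\ge l$
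\begin{equation}\label{eq:gram}
\begin{split}
\langle x(s,j,h),x(t,l,g)\rangle
 ={}&\langle V^{*s}A^jh,V^{*t}A^lg\rangle\\
 &+\langle A^{j-l}V^th,V^sg\rangle-\langle A^jV^th,A^lV^sg\rangle.
\end{split}
\end{equation}
The right-hand side involves only $\bV$ and $A$. As $\bW_A$ also lies over
$(\bV,A)$, the vectors $y$ have the same inner products as the vectors $x$.
Hence $\Omega y(s,j,h)=x(s,j,h)$ defines an isometry $\Omega:\fK_A\to\fK$, and
this isometry fixes $\fH$.

The adjoints act on these vectors by rules which do not depend on $\bW$. For
$k<n$, the operator $W_k^*$ increases $s_k$ by one, and
\[
W_n^*x(s,j+1,h)=x(s,j,h),\qquad W_n^*x(s,0,h)=x(s,0,A^*h).
\]
The same rules hold in the model, so $W_k^*\Omega=\Omega M_k^*$ for all
$k\le n$. Taking adjoints and multiplying by $\Omega$ on both sides gives
$\Omega\Omega^*W_k\Omega=\Omega M_k$. Both $W_k\Omega$ and $\Omega M_k$ are
isometries, so the projection $\Omega\Omega^*$ preserves the norm of every
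vector in the range of $W_k\Omega$. It therefore fixes these vectors, and
$W_k\Omega=\Omega M_k$.
\end{proof}

Now let $\bW$ be an arbitrary $(n+1)$-isometry on $\fK$, and set
\begin{equation}\label{eq:pair}
\fH=\fK\ominus\bigcap_sW^s\fK,\qquad \bV=(W_k|\fH)_{0\le k<n},\qquad
A=P_{\fH}W_n|\fH.
\end{equation}
By Lemma \ref{lem:suciu}, $\bV$ is cnu, the operators $W_k|\fH^\perp$ are
unitary for $k<n$, and $\fH^\perp$ is invariant for $W_n$. Thus
$A^*=W_n^*|\fH$, and this operator commutes with each $V_k^*=W_k^*|\fH$. So $A$
is a contraction in $(\bV)'$, and $\bW$ lies over $(\bV,A)$. Extending the
terminology of \cite{BDF}, we call $(\bV,A)$ the \emph{characteristic pair} of
$\bW$.

\begin{thm}[{\cite[Theorem 3.1]{BDF}}]\label{thm:main}
For an $(n+1)$-isometry $\bW$, the following conditions are equivalent.
\begin{enumerate}
\item $\bW$ is $\{0\le k<n\}$-pure.
\item $\bW$ is unitarily equivalent to $\bW_A$ for some cnu $n$-isometry $\bV$
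and some contraction $A\in(\bV)'$.
\end{enumerate}
Moreover, when $\bV$ is cnu, the characteristic pair of $\bW_A$ is $(\bV,A)$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:key}(2) to $\bW$ and its characteristic pair. The
space $\fK_0=\Omega\fK_A$ reduces $\bW$ and contains $\fH$, and $\bW|\fK_0$ is
unitarily equivalent to $\bW_A$. The reducing subspace $\fK_1=\fK_0^\perp$ is
contained in $\fH^\perp$, so $W_k|\fK_1$ is unitary for $k<n$. If (1) holds,
then $\fK_1=\{0\}$ and (2) follows.

Conversely, let $\bV$ be cnu. Then $\bigcap_sV^s\fH=\{0\}$, so
$\bigcap_sM^s\fK_A=\fK_A\ominus\fH$, and the characteristic pair of $\bW_A$ is
$(\bV,A)$. Suppose that $\fR$ reduces $\bW_A$ and that $M_k|\fR$ is unitary for
all $k<n$. Lemma \ref{lem:suciu}(3) gives $\fH\subset\fR^\perp$, and
Proposition \ref{prop:key}(1) then gives $\fR=\{0\}$.
\end{proof}

The first paragraph of this proof also yields the decomposition of a general
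family in \cite[Theorem 3.2]{BDF}.

\begin{cor}\label{cor:general}
Let $\bW$ be an $(n+1)$-isometry on $\fK$ with characteristic pair $(\bV,A)$.
Then $\fK=\fK_0\oplus\fK_1$, where both summands reduce $\bW$, the family
$\bW|\fK_0$ is unitarily equivalent to $\bW_A$, and $W_k|\fK_1$ is unitary for
$k<n$.
\end{cor}

\begin{cor}\label{cor:invariant}
Two pure $(n+1)$-isometries are unitarily equivalent if and only if their
characteristic pairs are unitarily equivalent.
\end{cor}

\begin{proof}
A unitary equivalence of the families preserves the objects defined in
(\ref{eq:pair}). Conversely, if the characteristic pairs are equivalent, we may
identify them with a single pair $(\bV,A)$. Both families are then equivalent
to $\bW_A$ by Corollary \ref{cor:general} and purity.
\end{proof}

\section{The functional model of a bi-isometry}

We now take $n=1$, so that $\bW=(W_0,W_1)$ is a bi-isometry and pure means
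$\{0\}$-pure. Its \emph{characteristic function} is
\begin{equation}\label{eq:theta}
\Theta_{\bW}(z)=P_{\fE}(I-zW_0^*)^{-1}W_1|\fE,\quad z\in\mathbb{D},
\qquad\text{where }\fE=\ker W_0^*.
\end{equation}
Two operator-valued functions $\Theta$ and $\Theta'$ are \emph{unitarily
equivalent} if $\tau\Theta(z)=\Theta'(z)\tau$ for all $z\in\mathbb{D}$, with a
unitary operator $\tau$ independent of $z$.

Let $S_{\fE}$ be multiplication by $z$ on $H^2(\fE)$. The contractions
commuting with $S_{\fE}$ are exactly the operators $T_\Theta$ of multiplication
by contractive analytic functions $\Theta:\mathbb{D}\to\mathcal{L}(\fE)$
\cite[Lemma V.3.2]{SzNF}. For the pair $(S_{\fE},T_\Theta)$, the minimal
unitary extension is multiplication by $\zeta$ on $L^2(\fE)$, and the operators
$\widetilde A$ and $D$ are multiplication by $\Theta(\zeta)$ and by
$\Delta(\zeta)=(I-\Theta(\zeta)^*\Theta(\zeta))^{1/2}$. (If $\fE$ is not
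separable, we regard $L^2(\fE)$ as a space of Laurent series and read
$\Delta f$ as $Df$.) Writing $d_0\oplus d_1\oplus\cdots$ as
$g=\sum_jw^jd_j$, we see that the model of Section 3 becomes the bi-isometry
$\bW(\Theta)=(M_0,M_1)$ on
\[
H^2(\fE)\oplus H^2\bigl((\Delta L^2(\fE))^-\bigr)
\]
given by
\begin{align*}
M_0(f\oplus g)&=zf(z)\oplus\zeta g(w,\zeta),\\
M_1(f\oplus g)&=\Theta(z)f(z)\oplus\bigl(\Delta(\zeta)f(\zeta)+wg(w,\zeta)\bigr).
\end{align*}

\begin{thm}[{\cite[Corollary 5.1 and Proposition 5.2]{BDF}}]
The map $\Theta\mapsto\bW(\Theta)$ induces a bijection from the unitary
equivalence classes of contractive analytic functions
$\Theta:\mathbb{D}\to\mathcal{L}(\fE)$, with $\fE$ an arbitrary Hilbert space,
onto those of $\{0\}$-pure bi-isometries. More precisely:
\begin{enumerate}
\item $\bW(\Theta)$ is $\{0\}$-pure, and its characteristic function is
$\Theta$.
\item For every bi-isometry $\bW$, the function $\Theta_{\bW}$ is contractive
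and analytic, and $\bW$ is unitarily equivalent to the direct sum of
$\bW(\Theta_{\bW})$ and a bi-isometry whose first member is unitary. The second
summand is absent when $\bW$ is $\{0\}$-pure.
\item Two $\{0\}$-pure bi-isometries are unitarily equivalent if and only if
their characteristic functions are.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\bW$ have characteristic pair $(V_0,A)$ on $\fH$. The von Neumann--Wold
theorem identifies $\fH=\bigoplus_{m\ge0}W_0^m\fE$ with $H^2(\fE)$, and $V_0$
with $S_{\fE}$. Then $A=T_\Theta$ for a contractive analytic function $\Theta$,
whose $m$th Taylor coefficient is
\[
P_{\fE}V_0^{*m}A|\fE=P_{\fE}W_0^{*m}W_1|\fE.
\]
Thus $\Theta=\Theta_{\bW}$, and the characteristic pair of $\bW$ is
$(S_{\fE},T_{\Theta_{\bW}})$. Now (1) follows from Theorem \ref{thm:main}, and
(2) from Corollary \ref{cor:general}.

By (\ref{eq:theta}), equivalent bi-isometries have equivalent characteristic
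functions. Conversely, a unitary operator $\tau$ with $\tau\Theta=\Theta'\tau$,
applied to Taylor coefficients, carries $(S_{\fE},T_\Theta)$ to
$(S_{\fE'},T_{\Theta'})$. Corollary \ref{cor:invariant} completes the proof of
(3).
\end{proof}

\end{document}
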